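\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dgp}{d_{\mathrm{GP}}}
\newcommand{\deur}{d_{\mathrm{Eur}}}
\newcommand{\dtr}[1]{d^{\mathrm{tr}}_{#1}}
\newcommand{\ddis}[1]{d^{\mathrm{dis}}_{#1}}
\newcommand{\dbox}{\underline\Box_{1/2}}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\ }

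\title{Sharp Comparison of Gromov-Prohorov and Distortion Metrics\\ on the Space of Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\"ohr's identity $\dgp=\frac12\dbox$ says that two metric measure spaces are Gromov-Prohorov close precisely if they have parametrisations whose distortion is uniformly small on a large product set. We prove a stable form of this identity, in which the exceptional set of pairs is arbitrary. We then determine how far an arbitrary space can be from a given space $\X$, in the Gromov-Prohorov metric or in Sturm's $L^q$-transportation metric, if their $L^p$-distortion (Gromov-Wasserstein) distance is less than $\delta$. The answer is an exact variational formula that involves only $\X$. It holds for every $\X$, every $\delta>0$ and all $p,q\in[1,\infty)$. For the Eurandom metric the corresponding formula fails, and we determine the answer within a factor of two.

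As an application, we obtain the optimal H\"older exponents between these metrics on spaces with covering exponent $D$. The exponent is $1/(D+2)$ for the Gromov-Prohorov and Eurandom metrics. For the $L^p$-metrics it is $\min\{\frac12,\frac{p}{p+D}\}$, with a logarithmic correction at $p=D$.
\end{abstract}

\section{Introduction}

Genealogies of large populations, scaling limits of random trees, and shapes in data analysis are all modelled by \textbf{metric measure spaces} (\textbf{mm-spaces}). These are triples $\X=(X,d,\mu)$ consisting of a complete separable metric space and a Borel probability measure on it. There are two ways to compare such spaces. One can embed them into a common space and transport one measure to the other. This gives the Gromov-Prohorov metric $\dgp$ of Greven, Pfaffelhuber and Winter \cite{GPW09} and Sturm's transportation metrics \cite{Stu06,Stu12}. Or one can parametrise both spaces by the unit interval and look at the difference of the two pulled-back metrics, the distortion. This is the idea of Gromov's box metric \cite{Gro99}. L\"ohr \cite{Loh13} connected the two approaches by proving
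\begin{equation}\label{eq:lohr}
\dgp=\tfrac12\,\dbox .
\end{equation}

To bound $\dgp$ with \eqref{eq:lohr}, one has to control the distortion at \emph{every} pair of points from a large set. Often it is only controlled for most pairs, or on average. These weaker kinds of control define the Eurandom metric $\deur$ of \cite{GPW09} and the $L^p$-distortion, or Gromov-Wasserstein, metrics of M\'emoli \cite{Mem11} and Sturm \cite{Stu12}. They are bounded by twice their transportation counterparts. They are not complete, however, and a converse estimate has to depend on the spaces. Such estimates are given in \cite{GPW09,Mem11}. They show that the topologies agree, but are far from sharp.

In this note we find the sharp converse. We first strengthen \eqref{eq:lohr} by allowing an arbitrary set of pairs with large distortion (Theorem~\ref{thm:stable}). We then compute, for every mm-space $\X$, the largest Gromov-Prohorov or $L^q$-transportation distance from $\X$ that is compatible with a given $L^p$-distortion distance (Theorem~\ref{thm:exact}). The result is an identity, and needs no compactness, moment or regularity assumption. It shows that the worst perturbations of $\X$ are always obtained by replacing its points with large equilateral sets. For the pair $\dgp$, $\deur$ this description is false. In that one case we do not have an exact formula, but we determine the worst case within a factor of two, again for every $\X$ (Theorem~\ref{thm:eur}). Two simple consequences are the inequalities
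\[
\dgp\le\|\rho_\kappa\|_0+\kappa^{-1}\deur
\qquad\text{and}\qquad
\dtr p\le\|\rho_\kappa\|_p+\kappa^{-1/p}\,\ddis p
\]
between the transportation and distortion metrics. Here $\rho_\kappa(x)$ is the radius needed for a ball around $x$ to have mass $\kappa$, in only one of the two spaces, and $\|\cdot\|_0$ is the Ky Fan functional.

Section~\ref{sec:def} defines the metrics and the moduli that we compute, and compares our results with earlier ones. Section~\ref{sec:stable} proves the stable form of \eqref{eq:lohr}, and Section~\ref{sec:mod} determines the moduli. Section~\ref{sec:hoelder} derives the optimal H\"older exponents for finite-dimensional spaces and gives an estimate for trees coded by excursions.

\section{Metrics on the space of mm-spaces}\label{sec:def}

Throughout, $\X=(X,d,\mu)$ and $\X'=(X',d',\mu')$ are mm-spaces, and $I=[0,1]$ carries Lebesgue measure $\lambda$. Balls $B(x,r)$ are closed, and empty for $r<0$. For a measurable function $f\ge0$ on a probability space, $\|f\|_p$ is the $L^p$-norm if $1\le p<\infty$, and
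\[
\|f\|_0:=\min\{\eps\ge0:\PP(f>\eps)\le\eps\}
\]
is the Ky Fan functional. It is monotone, subadditive and at most $1$. The exponents $p,q$ always belong to $\{0\}\cup[1,\infty)$, and we allow distances to be infinite.

\subsubsection*{Transportation metrics}

\begin{definition}[Transportation metrics]
Let
\[
\dtr q(\X,\X'):=\inf\|d_Z(\xi,\xi')\|_q .
\]
The infimum is over all isometric embeddings of $X$ and $X'$ into a separable metric space $(Z,d_Z)$, and all pairs of random variables $\xi,\xi'$ with laws $\mu,\mu'$.
\end{definition}

For $q\ge1$, this is Sturm's \textbf{$L^q$-transportation metric}. By Strassen's description of the Prohorov distance through couplings, $\dtr0$ is the \textbf{Gromov-Prohorov metric} $\dgp$.

\subsubsection*{Distortion metrics}

A \textbf{parametrisation} of $\X$ is a Borel map $\vphi\colon I\to X$ with $\lambda\circ\vphi^{-1}=\mu$. Every probability measure on a Polish space has one. We write $d_\vphi(s,t):=d(\vphi(s),\vphi(t))$. The \textbf{distortion} of parametrisations $\vphi$ of $\X$ and $\vphi'$ of $\X'$ is the function
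\[
\Delta(s,t):=|d_\vphi(s,t)-d'_{\vphi'}(s,t)|,\qquad s,t\in I .
\]
By the triangle inequality, all $s,t,w\in I$ satisfy
\begin{equation}\label{eq:three}
\Delta(s,t)\;\le\;\Delta(t,w)+d_\vphi(s,w)+d'_{\vphi'}(s,w)\;\le\;\Delta(t,w)+\Delta(s,w)+2d_\vphi(s,w).
\end{equation}

\begin{definition}[Box and distortion metrics]
Gromov's metric $\dbox(\X,\X')$ is the infimum of all $\eps>0$ for which there are $\vphi,\vphi'$ and a Borel set $S\subseteq I$ with $\lambda(I\setminus S)\le\eps/2$ and $\Delta\le\eps$ on $S^2$. Furthermore,
\[
\ddis p(\X,\X'):=\inf_{\vphi,\vphi'}\|\Delta\|_p ,
\]
where the norm is taken on $(I^2,\lambda^2)$.
\end{definition}

The metric $\ddis0$ is the \textbf{Eurandom metric} $\deur$. For $p\ge1$, $\ddis p$ is the \textbf{$L^p$-distortion metric} of \cite{Stu12}, which is twice the Gromov-Wasserstein distance of \cite{Mem11}.

\begin{remark}\label{rem:easy}
Given embeddings into $Z$ and a pair $(\xi,\xi')$, let $(\vphi,\vphi')$ parametrise its law and put $f(s):=d_Z(\vphi(s),\vphi'(s))$. Then $\Delta(s,t)\le f(s)+f(t)$. This gives the easy inequalities $\dbox\le2\dgp$ and $\ddis p\le2\dtr p$.
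\end{remark}

\subsubsection*{Moduli of equivalence}

The best possible converse to Remark~\ref{rem:easy} is expressed by the first of the following two quantities. The second one refers to no other space than $\X$.

\begin{definition}[Moduli]
For $\delta>0$, let
\[
\omega_{q,p}(\X,\delta):=\sup\bigl\{\dtr q(\X,\X'):\ \ddis p(\X,\X')<\delta\bigr\},
\]
where $\X'$ ranges over all mm-spaces. For a parametrisation $\vphi$ of $\X$ and a bounded Borel function $g\colon I\to\R_+$, put
\[
k_g(s,t):=\bigl(g(s)\vee g(t)-d_\vphi(s,t)\bigr)^+ .
\]
Taking the supremum over all such $\vphi$ and $g$, let
\[
\gamma_{q,p}(\X,\delta):=\sup\bigl\{\|g\|_q:\ \|k_g\|_p<\delta\bigr\}.
\]
\end{definition}

Thus $k_g$ is the amount by which $d_\vphi$ has to be raised to put each $s$ at distance at least $g(s)$ from all other points.

\subsubsection*{Related results}

\begin{enumerate}
\item Janson \cite{Jan20} states \eqref{eq:lohr} for all values of Gromov's parameter, and Nakajima \cite{Nak22} shows that the infimum in the box metric is attained by a coupling. Gadgil and Krishnapur \cite{GK13} give an asymptotically bi-Lipschitz comparison between mm-spaces and their large random distance matrices.

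\item The closest earlier results are the converse estimates in \cite[Sec.~10]{GPW09} and \cite[Sec.~5]{Mem11}. They use the modulus of mass distribution
\[
v_\kappa(\X):=\inf\bigl\{\eps>0:\mu\{x:\mu(B(x,\eps))\le\kappa\}\le\eps\bigr\}.
\]
The first bounds $\dgp$ by a constant times $v_\kappa+\kappa$ if $\deur<\kappa^4$. The second, for compact spaces, bounds $\dtr p$ by a diameter-dependent constant times $(v_\kappa+\kappa)^{1/p}$ if $\ddis p$ is of order $\kappa^5$. Corollary~\ref{cor:explicit} below gives $\dgp\le v_\kappa+\kappa$ as soon as $\deur\le\kappa^2$. For spaces with covering exponent $D$, the two earlier estimates yield the H\"older exponents $\frac1{4(D+1)}$ and $\frac1{5p(D+1)}$. The optimal ones are $\frac1{D+2}$ and $\min\{\frac12,\frac p{p+D}\}$, by Theorem~\ref{thm:hoelder}. For doubling spaces, a polynomial relation between the approximation errors in $\dtr p$ and $\ddis p$ is proved in \cite{MSS18}.

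\item Several of our tools are borrowed. Lemma~\ref{lem:glue} is the gluing used in \cite{Loh13}, with a variable gap. The random selection in Section~\ref{sec:stable} is a form of correlated sampling, as in \cite{Bro97,KT02}. Section~\ref{sec:mod} uses the classical duality between vertex covers and matchings; measurable versions of it are studied in \cite{VZP14}. That large equilateral spaces separate the two kinds of metrics is known from \cite{GPW09,Mem11}.
\end{enumerate}

\section{A stable form of $\dgp=\frac12\dbox$}\label{sec:stable}

\begin{theorem}\label{thm:stable}
Let $\vphi,\vphi'$ be parametrisations of $\X,\X'$, let $S\subseteq I$ be a Borel set, and let $0\le\delta<2\eps$. For $s\in S$, put
\[
H_s:=\{w\in S:\Delta(s,w)>\delta\},\qquad
N_s:=\{w\in S:d_\vphi(s,w)+d'_{\vphi'}(s,w)\le2\eps-\delta\},
\]
and $a(s):=\lambda(H_s)/\lambda(H_s\cup N_s)$. Then $a$ is defined almost everywhere on $S$, and
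\begin{equation}\label{eq:stable}
\dgp(\X,\X')\le\max\Bigl\{\eps,\ \lambda(I\setminus S)+\int_S a\dd\lambda\Bigr\}.
\end{equation}
The infimum of the right-hand side over all choices equals $\dgp(\X,\X')$.
\end{theorem}

\begin{proof}
The image of $\lambda|_S$ under $(\vphi,\vphi')$ is a measure on a separable metric space, so it is concentrated on its support. Hence $\lambda(N_s)>0$ for almost all $s\in S$.

Let $W_1,W_2,\dots$ be independent and uniform on $I$. For $s\in S$, let $n(s)$ be the first $n$ with $W_n\in H_s\cup N_s$, and define the random set
\[
K:=\{s\in S:\ n(s)<\infty,\ W_{n(s)}\notin H_s\}.
\]
For almost all $s\in S$, the point $W_{n(s)}$ is uniform on $H_s\cup N_s$, so $\PP(s\notin K)=a(s)$. By Fubini's theorem, there is a realisation with $\lambda(I\setminus K)\le\lambda(I\setminus S)+\int_Sa\dd\lambda$.

In every realisation, $\Delta\le2\eps$ on $K^2$. Indeed, let $s,t\in K$ with $n(s)\le n(t)$, and put $w:=W_{n(s)}$. Then $w\in N_s$. Also $w\notin H_t$: this follows from the definition of $n(t)$ if $n(s)<n(t)$, and from $t\in K$ otherwise. The first inequality in \eqref{eq:three} gives $\Delta(s,t)\le\delta+(2\eps-\delta)$.

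If $K$ is empty, \eqref{eq:stable} follows from $\dgp\le1$. Otherwise, Lemma~\ref{lem:glue} below provides embeddings with $d_Z(\vphi(s),\vphi'(s))\le\eps$ for all $s\in K$, and \eqref{eq:stable} follows.

Finally, let $\dgp(\X,\X')<\eps$. By Remark~\ref{rem:easy}, $\dbox(\X,\X')<2\eps$. So there are $\vphi,\vphi',S$ and $\delta<2\eps$ with $\lambda(I\setminus S)\le\eps$ and $\Delta\le\delta$ on $S^2$. Then all $H_s$ are empty, and the right-hand side of \eqref{eq:stable} equals $\eps$.
\end{proof}

\begin{remark}
The case in which all $H_s$ are empty is the inequality $\dgp\le\frac12\dbox$, so the theorem contains \eqref{eq:lohr}. In general, the second inequality in \eqref{eq:three} is what allows us to use the geometry of only one space: if $w\in S\setminus H_s$ and $d_\vphi(s,w)\le\eps-\delta$, then $w\in N_s$. For $S=I$, this means
\begin{equation}\label{eq:onesided}
a(s)\,\mu\bigl(B(\vphi(s),\eps-\delta)\bigr)\le\lambda(H_s).
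\end{equation}
\end{remark}

It remains to construct the embeddings.

\begin{lemma}\label{lem:glue}
Let $\emptyset\ne K\subseteq I$, and let $f\colon K\to\R_+$ satisfy $\Delta(s,t)\le f(s)+f(t)$ on $K^2$. Then $X$ and $X'$ embed isometrically into a separable metric space $Z$ with $d_Z(\vphi(s),\vphi'(s))\le f(s)$ for all $s\in K$.
\end{lemma}

\begin{proof}
Extend $d$ and $d'$ to the disjoint union of $X$ and $X'$ by
\[
d_Z(x,x'):=\inf_{s\in K}\bigl[d(x,\vphi(s))+f(s)+d'(\vphi'(s),x')\bigr],\qquad x\in X,\ x'\in X'.
\]
Let $x,y\in X$ and $x'\in X'$. Clearly $d_Z(x,x')\le d(x,y)+d_Z(y,x')$. For $s,t\in K$,
\[
d(x,y)\le d(x,\vphi(s))+\bigl[f(s)+d'(\vphi'(s),x')+d'(x',\vphi'(t))+f(t)\bigr]+d(\vphi(t),y),
\]
because the bracket is at least $d_\vphi(s,t)$. Hence $d(x,y)\le d_Z(x,x')+d_Z(y,x')$. The roles of $X$ and $X'$ are symmetric, so $d_Z$ is a semi-metric. Identify points at distance zero.
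\end{proof}

\section{The moduli of equivalence}\label{sec:mod}

\begin{theorem}\label{thm:exact}
Let $p,q\in\{0\}\cup[1,\infty)$, not both zero. For every mm-space $\X$ and every $\delta>0$,
\[
\omega_{q,p}(\X,\delta)=\gamma_{q,p}(\X,\delta).
\]
If $q>p$, both sides are infinite.
\end{theorem}

\begin{proof}
\step{``$\ge$'':} This follows from Lemma~\ref{lem:dust} below, for all $p$ and $q$.

If $q>p$, consider $g=c\one_A$. Then $\|g\|_q=c\lambda(A)^{1/q}$, while $k_g\le c$ and $k_g$ vanishes outside a set of measure $2\lambda(A)$. Letting $\lambda(A)\to0$ with suitable $c\to\infty$ shows that $\gamma_{q,p}=\infty$.

\step{``$\le$'':} We may now assume that $p\ge1$, $q\le p$ and $\gamma:=\gamma_{q,p}(\X,\delta)<\infty$. Let $\vphi,\vphi'$ be parametrisations of $\X,\X'$ with $\|\Delta\|_p<\delta$. We have to show $\dtr q(\X,\X')\le\gamma$. Fix $\eta>0$ with $\|\Delta\|_p+6\eta<\delta$.

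\step{1. Discretisation and blocks.}
Partition $I$ into countably many non-empty Borel cells $I_i$ whose images under $\vphi$ and $\vphi'$ have diameter at most $\eta$. Choose $s_i\in I_i$. For $s\in I_i$ and $t\in I_j$, put
\[
r(s,t):=d_\vphi(s_i,s_j),\qquad \tD(s,t):=\Delta_{ij}:=\Delta(s_i,s_j).
\]
Then $|r-d_\vphi|\le2\eta$ and $|\tD-\Delta|\le4\eta$. For $J\subseteq I$, let $\ell_J(w):=\inf_{s\in J}r(s,w)$.

Suppose that $I$ is partitioned into countably many Borel sets $J$, that $g\ge0$ is bounded and has a constant value $g_J$ on each of them, and that
\begin{equation}\label{eq:block}
\Bigl(\frac1{\lambda(J)}\int_J\tD(s,w)^p\dd s\Bigr)^{1/p}\ge\bigl(g_J-\ell_J(w)\bigr)^+
\qquad\text{for all }w\in I
\end{equation}
whenever $\lambda(J)>0$. This condition is void if $g_J=0$. We claim that $\|g\|_q\le\gamma$.

Put $\tilde k(s,w):=(g(s)\vee g(w)-r(s,w))^+$. If $g_J\ge g_{J'}$, then $\tilde k(s,w)\le(g_J-\ell_J(w))^+$ on $J\times J'$. So \eqref{eq:block} gives $\int_{J\times J'}\tilde k^p\le\int_{J\times J'}\tD^p$. Since $\tilde k$ and $\tD$ are symmetric, this holds for all $J,J'$. Summing, we get
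\[
\|k_g\|_p\le\|\tilde k\|_p+2\eta\le\|\tD\|_p+2\eta\le\|\Delta\|_p+6\eta<\delta ,
\]
and the claim follows from the definition of $\gamma$.

We verify \eqref{eq:block} for \emph{blocks}, by which we mean sets $J\subseteq I_i\cup I_j$ that meet both cells in positive measure, where $R:=\frac12\Delta_{ij}>0$. For a block, $\ell_J(w)=r(s_i,w)\wedge r(s_j,w)$. Applying \eqref{eq:three} with $s_i,s_j$ in both orders yields
\begin{equation}\label{eq:pair}
\tD(s_i,w)+\tD(s_j,w)\ge2\bigl(R-\ell_J(w)\bigr)^+ .
\end{equation}

\step{2. The case $q=0$.}
Since $\dgp\le1$, we may assume $\gamma<1$. Let $\eps>\gamma$, and go through the pairs $\{i,j\}$ with $\Delta_{ij}>2\eps$ one by one. At each pair, consider the parts of $I_i$ and $I_j$ that have not been used so far. Use up all of the part with smaller measure, together with a subset of equal measure of the other part. The union $J$ of these two sets is a null set or a block. Let $A$ be the union of all these sets, and put $g:=\eps\one_A$.

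By \eqref{eq:pair}, the mean of $\tD(\cdot,w)$ over a block $J$ is at least $(\eps-\ell_J(w))^+$. So \eqref{eq:block} holds, and Step~1 gives $\eps\wedge\lambda(A)=\|g\|_0\le\gamma$. Hence $\lambda(A)\le\gamma$.

At least one cell of every treated pair lies in $A$. Therefore $\tD\le2\eps$ on $(I\setminus A)^2$. Lemma~\ref{lem:glue}, with $K=I\setminus A$ and $f\equiv\eps+2\eta$, gives $\dgp(\X,\X')\le\eps+2\eta$. Let $\eps\downarrow\gamma$ and $\eta\downarrow0$.

\step{3. The case $1\le q\le p$.}
Number the cells of positive measure by $1,2,\dots$, and put $m_i:=\lambda(I_i)$. Fix $n$, not exceeding the number of these cells. Let $(f_i)\in\R_+^n$ minimise $\sum_{i\le n}m_if_i^q$ subject to $f_i+f_j\ge\Delta_{ij}$ for all $i,j\le n$ with $\Delta_{ij}>0$.

The constraints are affine, so the Karush-Kuhn-Tucker conditions hold. That is, there are numbers $c_{ij}=c_{ji}\ge0$, which vanish unless $f_i+f_j=\Delta_{ij}>0$, such that
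\[
\sum_{j\le n}c_{ij}\le m_if_i^{q-1},\qquad\text{with equality if }f_i>0 .
\]
Here $0^0=1$. If $c_{ij}>0$, then $f_i^{q-1}>0$, and we put $m_{ij}:=c_{ij}/f_i^{q-1}$. Otherwise, put $m_{ij}:=0$. Then $\sum_jm_{ij}\le m_i$, with equality if $f_i>0$. So we can choose disjoint Borel sets $I_{ij}\subseteq I_i$ of measure $m_{ij}$.

For each pair with $c_{ij}>0$, the set $J:=I_{ij}\cup I_{ji}$ is a block. Put
\[
E_J:=m_{ij}f_i^q+m_{ji}f_j^q=c_{ij}(f_i+f_j)=2Rc_{ij},\qquad g_J:=\bigl(E_J/\lambda(J)\bigr)^{1/q},
\]
and let $g$ vanish outside these blocks. Then $\|g\|_q^q=\sum_JE_J=\sum_{i\le n}m_if_i^q$. For $u,v\ge0$, H\"older's inequality gives
\[
c_{ij}(u+v)=m_{ij}f_i^{q-1}u+m_{ji}f_j^{q-1}v\le E_J^{1-1/q}\bigl(m_{ij}u^q+m_{ji}v^q\bigr)^{1/q}.
\]
Equivalently,
\begin{equation}\label{eq:mean}
\Bigl(\frac{m_{ij}u^q+m_{ji}v^q}{\lambda(J)}\Bigr)^{1/q}\ge g_J\,\frac{u+v}{2R}.
\end{equation}
The choice $u=v=R$ shows that $g_J\le R$. Now choose $u=\tD(s_i,w)$ and $v=\tD(s_j,w)$. By \eqref{eq:pair} and \eqref{eq:mean}, the $L^q$-mean of $\tD(\cdot,w)$ over $J$ is at least
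\[
g_J\bigl(1-\ell_J(w)/R\bigr)^+\ge\bigl(g_J-\ell_J(w)\bigr)^+ .
\]
As $p\ge q$, this proves \eqref{eq:block}. Step~1 now yields $\sum_{i\le n}m_if_i^q\le\gamma^q$.

If there are finitely many cells of positive measure, let $n$ be their number. Otherwise, note that each $f_i$ is bounded uniformly in $n$, pass to a diagonal subsequence, and apply Fatou's lemma. In both cases we obtain a function $f$ on the union $K$ of these cells with $\|f\|_q\le\gamma$ and $\tD(s,t)\le f(s)+f(t)$. Since $\lambda(K)=1$, Lemma~\ref{lem:glue} applied to $f+2\eta$ gives $\dtr q(\X,\X')\le\gamma+2\eta$. Let $\eta\downarrow0$.
\end{proof}

The remaining case $p=q=0$ is governed by the lightest balls of $\X$. For $r\in\R$ and $m\in[0,1]$, let
\[
\Lambda(r,m):=\inf\Bigl\{\int_X\alpha(x)\,\mu(B(x,r))\,\mu(\mathrm dx):\ \alpha\colon X\to[0,1]\text{ Borel},\ \int\alpha\dd\mu\ge m\Bigr\},
\]
and put
\[
\theta(\X,\delta):=\sup\{\eps\in(0,1]:\Lambda(\eps-\delta,\eps)<\delta\}.
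\]

\begin{theorem}\label{thm:eur}
For every mm-space $\X$ and every $\delta>0$,
\[
\tfrac12\,\theta(\X,\delta)\le\gamma_{0,0}(\X,\delta)\le\omega_{0,0}(\X,\delta)\le\theta(\X,\delta).
\]
\end{theorem}

\begin{proof}
The middle inequality follows from Lemma~\ref{lem:dust}.

\step{First inequality.}
Let $\Lambda(\eps-\delta,\eps)<\delta$. Choose $\alpha$ with $\int\alpha\dd\mu\ge\eps$ and
\[
\beta:=\int\alpha(x)\,\mu(B(x,\eps-\delta))\,\mu(\mathrm dx)<\delta .
\]
Let $(\vphi,u)$ be a parametrisation of $\mu\otimes\lambda$. Put $A:=\{u\le\frac12\alpha\circ\vphi\}$ and $g:=\frac\eps2\one_A$. Then $\lambda(A)\ge\eps/2$, so $\|g\|_0=\eps/2$. Let $\delta':=\max\{\beta,\delta-\eps/2\}<\delta$. If $k_g(s,t)>\delta'$, then $s$ or $t$ lies in $A$, and $d_\vphi(s,t)\le\eps-\delta$. Such pairs have measure at most $2\cdot\frac12\beta\le\delta'$. Hence $\|k_g\|_0\le\delta'<\delta$.

\step{Last inequality.}
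We may assume $\theta(\X,\delta)<1$. Let $\theta(\X,\delta)<\eps\le1$, so that $\Lambda(\eps-\delta,\eps)\ge\delta$. In particular $\eps\ge\delta$. If $\deur(\X,\X')<\delta$, there are parametrisations with $\lambda^2(\Delta>\delta)<\delta$. Apply Theorem~\ref{thm:stable} with $S=I$, and let $\alpha\circ\vphi$ be the conditional expectation of $a$ given $\vphi$. Integrating \eqref{eq:onesided}, we obtain
\[
\int\alpha(x)\,\mu(B(x,\eps-\delta))\,\mu(\mathrm dx)\le\lambda^2(\Delta>\delta)<\delta\le\Lambda(\eps-\delta,\eps).
\]
Therefore $\int a\dd\lambda=\int\alpha\dd\mu<\eps$, and \eqref{eq:stable} gives $\dgp(\X,\X')\le\eps$.
\end{proof}

For $0<\kappa<1$ and $x\in X$, let $\rho_\kappa(x):=\min\{r\ge0:\mu(B(x,r))\ge\kappa\}$. This is a $1$-Lipschitz function on $X$, and $\|\rho_\kappa\|_0\le v_\kappa(\X)$.

\begin{corollary}\label{cor:explicit}
For all mm-spaces $\X,\X'$, all $0<\kappa<1$ and $1\le q\le p<\infty$,
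\[
\dgp(\X,\X')\le\|\rho_\kappa\|_0+\kappa^{-1}\deur(\X,\X'),\qquad
\dtr q(\X,\X')\le\|\rho_\kappa\|_q+\kappa^{-1/p}\,\ddis p(\X,\X').
\]
\end{corollary}

\begin{proof}
Let $v:=\|\rho_\kappa\|_0$ and $v+\delta/\kappa\le\eps\le1$. Then $\eps-\delta\ge v$, so $\mu(B(x,\eps-\delta))\ge\kappa$ outside a set of mass at most $v$. Hence $\Lambda(\eps-\delta,\eps)\ge\kappa(\eps-v)\ge\delta$. This shows $\theta(\X,\delta)\le v+\delta/\kappa$, and Theorem~\ref{thm:eur} gives the first inequality.

For each $s$, we have $k_g(s,t)\ge(g(s)-\rho_\kappa(\vphi(s)))^+$ on a set of $t$ of measure at least $\kappa$. Thus $\|(g-\rho_\kappa\circ\vphi)^+\|_p\le\kappa^{-1/p}\|k_g\|_p$, and Theorem~\ref{thm:exact} gives the second inequality.
\end{proof}

For homogeneous spaces, the variational problem can be solved in closed form.

\begin{corollary}\label{cor:homog}
Let $1\le q\le p<\infty$. Assume that, for every $r$, the mass $\mu(B(x,r))$ does not depend on $x\in X$. Then $\omega_{q,p}(\X,\cdot)$ is the inverse function of
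\[
\Phi(r):=\Bigl(\int_X\bigl((r-d(x,y))^+\bigr)^p\,\mu(\mathrm dy)\Bigr)^{1/p}.
\]
\end{corollary}

\begin{proof}
The function $\Phi$ is an increasing homeomorphism of $\R_+$. For $c\ge0$, the function $u\mapsto((u^{1/q}-c)^+)^q$ vanishes up to $c^q$ and has the non-decreasing derivative $(1-cu^{-1/q})^{q-1}$ afterwards. It is therefore convex, and so is its $(p/q)$-th power. Hence $u\mapsto\Phi(u^{1/q})^p$ is convex. By Jensen's inequality,
\[
\|k_g\|_p^p\ge\int\Phi(g)^p\dd\lambda\ge\Phi(\|g\|_q)^p,
\]
with equality for constant $g$. Apply Theorem~\ref{thm:exact}.
\end{proof}

For instance, the circle of length one with its intrinsic metric and uniform measure has $\omega_{q,p}(\X,\delta)=(\frac{p+1}2\delta^p)^{1/(p+1)}$, as long as this is at most $\frac12$. The uniform distribution on $n\ge2$ points at mutual distance one has $\omega_{q,p}(\X,\delta)=n^{1/p}\delta$ for small $\delta$. Taking $\kappa=1/n$, we see that the coefficient $\kappa^{-1/p}$ in Corollary~\ref{cor:explicit} cannot be lowered.

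\begin{example}[Theorem~\ref{thm:exact} fails for $p=q=0$]
Let $\X$ consist of two points of mass $\frac12$ at distance one. Let $\X'$ consist of three points of masses $\frac14,\frac14,\frac12$ at mutual distance one. Then $\deur(\X,\X')\le\frac18$. In any embedding, some point of $X'$ has distance at least $\frac12$ from $X$, so $\dgp(\X,\X')\ge\frac14$.

On the other hand, if $\|g\|_0>\frac15$, then $g>\frac15$ on a set of measure $\frac15$. Let $u_1,u_2$ be the measures of the parts of this set that lie over the two points of $X$. Then $k_g>\frac15$ on a set of measure at least $u_1(1-u_1)+u_2(1-u_2)\ge\frac4{25}$. Hence
\[
\gamma_{0,0}(\X,\tfrac4{25})\le\tfrac15<\tfrac14\le\omega_{0,0}(\X,\tfrac4{25}).
\]
\end{example}

\begin{example}[Both constants in $\frac12\theta\le\omega_{0,0}\le\theta$ are optimal]
For the one-point space and $\delta\le1$, we have $\theta=\delta$, and constant functions $g$ show that $\gamma_{0,0}\ge\delta$. So $\omega_{0,0}=\theta$.

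For the two-point space above and small $\delta$, we have $\theta=2\delta$. We show that $\omega_{0,0}\le\delta+o(\delta)$. Let $\lambda^2(\Delta>\delta)<\delta$, and let $K$ be the random set from the proof of Theorem~\ref{thm:stable}, with $S=I$ and $\eps=\delta$. Put $b(s):=\lambda(H_s)$, $\eta:=\delta^{1/3}<\frac14$ and
\[
U:=\{b>\eta\},\qquad K':=(I\setminus U)\cup\bigl(K\cap\{b<\tfrac12-\eta\}\bigr).
\]
If $s\notin U$ and $t\in K'$, then $b(s)+b(t)<\frac12$, so there is $w\notin H_s\cup H_t$ with $\vphi(w)=\vphi(s)$. By \eqref{eq:three}, $\Delta(s,t)\le2\delta$. The same bound holds on $K^2$, and hence on all of $K'\times K'$.

By \eqref{eq:onesided}, $a\le2b$. So $\PP(s\notin K')\le2b(s)/(1-2\eta)$ for $s\in U$. The symmetry of $\Delta$ and Markov's inequality give
\[
2\int_Ub\dd\lambda\le\lambda^2(\Delta>\delta)+\lambda(U)^2\le\delta(1+\eta).
\]
Lemma~\ref{lem:glue}, applied to a suitable realisation of $K'$, yields $\dgp(\X,\X')\le\delta(1+\eta)/(1-2\eta)$.
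\end{example}

We now supply the extremal spaces used in both theorems.

\begin{lemma}\label{lem:dust}
Let $\vphi$ be a parametrisation of $\X$, and let $g\colon I\to\R_+$ be a bounded Borel function. There are mm-spaces $\X_n$ such that, for all $p,q\in\{0\}\cup[1,\infty)$,
\[
\limsup_{n\to\infty}\ddis p(\X,\X_n)\le\|k_g\|_p
\qquad\text{and}\qquad
\liminf_{n\to\infty}\dtr q(\X,\X_n)\ge\|g\|_q .
\]
\end{lemma}

\begin{proof}
Partition $I$ into countably many non-empty Borel sets $I_i$ of measure at most $1/n$, whose images under $\vphi$ and $g$ have diameter at most $1/n$. Choose $s_i\in I_i$ and put $g_i:=g(s_i)+1/n$. Then $g\le g_i\le g+2/n$ on $I_i$. Split each $I_i$ into $n$ sets $I_{i,1},\dots,I_{i,n}$ of equal measure.

Let $X_n$ be the set of all pairs $(i,l)$, with masses $\lambda(I_{i,l})$. For distinct points, define
\[
d_n\bigl((i,l),(j,l')\bigr):=
\begin{cases}
\max\{d_\vphi(s_i,s_j),\,g_i,\,g_j\},&i\ne j,\\
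2g_i,&i=j.
\end{cases}
\]
The triangle inequality is clear for three points whose first coordinates are all different or all equal. Any other triangle has sides $2g_i,c,c$ with $c\ge g_i$. So $d_n$ is a metric. It is uniformly discrete, hence complete.

Parametrise $\X_n$ by mapping $I_{i,l}$ to $(i,l)$. Outside $\bigcup_iI_i^2$, the pullback of $d_n$ differs from $d_\vphi+k_g$ by at most $2/n$. The set $\bigcup_iI_i^2$ has measure at most $1/n$, and there the distortion is at most $2\sup g+2$. This proves the first claim.

For each $n$, take arbitrary embeddings of $X$ and $X_n$ into a space $Z$, and random variables $\xi,\xi_n$ with the respective laws. Put $V_n:=d_Z(\xi,\xi_n)$. Given $\eta>0$, choose a finite set $F\subseteq X$, independent of $n$, with $\PP(d(\xi,F)>\eta)\le\eta$. For each $x\in F$ and each $i$, at most one of the $n$ points $(i,l)$ has distance less than $g_i$ from $x$. So, outside an event of probability $\eta+|F|/n$, we have $V_n\ge g_i-\eta$, where $i$ is the first coordinate of $\xi_n$. Therefore
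\[
\PP(V_n>r)\ge\lambda(g>r+\eta)-\eta-|F|/n\qquad\text{for all }r\ge0 .
\]
Letting $n\to\infty$ and then $\eta\to0$, we get $\liminf_n\PP(V_n>r)\ge\lambda(g>r)$. This implies $\liminf_n\|V_n\|_q\ge\|g\|_q$. For $q\ge1$, use Fatou's lemma in $\|V_n\|_q^q=\int_0^\infty qr^{q-1}\PP(V_n>r)\dd r$. For $q=0$, use that $\lambda(g>r)>r$ whenever $0\le r<\|g\|_0$. Since the embeddings and couplings were arbitrary, the second claim follows.
\end{proof}

\section{H\"older equivalence on finite-dimensional spaces and trees}\label{sec:hoelder}

\begin{definition}
For $M>1$ and $D>0$, let $\M_{M,D}$ be the class of mm-spaces of diameter at most one that can be covered, for every $r\in(0,1]$, by at most $Mr^{-D}$ sets of diameter at most $r$.
\end{definition}

\begin{theorem}\label{thm:hoelder}
Let $\X\in\M_{M,D}$, let $\X'$ be any mm-space, and let $1\le p<\infty$. Then
\[
\dgp(\X,\X')\le C\,\deur(\X,\X')^{1/(D+2)} .
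\]
If $\ddis p(\X,\X')\le\delta\le\frac12$ with $\delta>0$, then
\[
\dtr p(\X,\X')\le C
\begin{cases}
\delta^{1/2},&p>D,\\
\delta^{1/2}\bigl(\log\frac1\delta\bigr)^{1/(2p)},&p=D,\\
\delta^{p/(p+D)},&p<D.
\end{cases}
\]
The constant $C$ depends only on $M,D,p$. All four bounds are of optimal order, even if $\X'$ is also required to lie in $\M_{M,D}$.
\end{theorem}

\begin{proof}
\step{Upper bounds.}
We may take the covering sets to be closed. If $\rho_\kappa(x)>r$, then every set of diameter at most $r$ containing $x$ has mass less than $\kappa$. Hence $\mu(\rho_\kappa>r)\le M\kappa r^{-D}$, and $\|\rho_\kappa\|_0\le(M\kappa)^{1/(D+1)}$. Given $\deur(\X,\X')\le\delta<1$, apply Corollary~\ref{cor:explicit} with $\kappa=\delta^{(D+1)/(D+2)}$. This proves the first bound.

Since $\rho_\kappa\le1$, we also have
\[
\|\rho_\kappa\|_p^p\le\int_0^1pr^{p-1}\min\{1,M\kappa r^{-D}\}\dd r .
\]
In the three cases, this is at most a constant times $\kappa$, $\kappa(1+\log\frac1\kappa)$ and $\kappa^{p/D}$, respectively. Apply Corollary~\ref{cor:explicit} with $\kappa=\delta^{p/2}$, $\kappa=\delta^{p/2}(\log\frac1\delta)^{-1/2}$ and $\kappa=\delta^{pD/(p+D)}$, respectively.

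\step{Optimality.}
Put $n_j:=\lceil2^{jD}\rceil$, and fix an integer $L$ with $Ln_j\ge2(1+\sum_{i\le j}n_i)$ for all $j\ge1$. Let $n\ge1$ and $\kappa>0$ satisfy $\kappa\sum_{j\le n}n_j\le\frac12$. For $j=1,\dots,n$, let $X$ contain $n_j$ points of \emph{height} $2^{-j}$, each of mass $\kappa$. One further point, of height zero, carries the remaining mass. The distance of two distinct points is the larger of their heights. Define $\X'$ in the same way, but with $Ln_j$ points of height $2^{-j}$, each of mass $\kappa/L$.

In both spaces, the points of height at most $r$ form a set of diameter at most $r$, and there are $O(r^{-D})$ other points. So both spaces lie in $\M_{M,D}$ once the metrics are multiplied by a small constant depending only on $M$ and $D$. This only affects the constants below.

Couple each point of $X$ of positive height with $L$ points of $X'$ of the same height. Distortion then occurs only between parameters of the same point of $X$, and is at most its height. With $\Sigma:=\sum_{j\le n}n_j2^{-jp}$, this gives
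\[
\deur(\X,\X')\le\kappa^2\sum_{j\le n}n_j,\qquad \ddis p(\X,\X')^p\le\kappa^2\Sigma .
\]

Now consider any embeddings into a common space. To each $y\in X'$ of height $2^{-j}$ at distance less than $2^{-j-2}$ from $X$, assign a nearest point of $X$. For fixed $j$, the assigned points have mutual distances greater than $2^{-j-1}$. So they are distinct, and at most one of them has height less than $2^{-j}$. Their number is therefore at most $1+\sum_{i\le j}n_i\le Ln_j/2$. Thus points of $X'$ of height $2^{-j}$ and total mass at least $\kappa n_j/2$ have distance at least $2^{-j-2}$ from $X$. Consequently,
\[
\dgp(\X,\X')\ge\min\{2^{-n-2},\kappa n_n/2\},\qquad \dtr p(\X,\X')^p\ge\tfrac12\,4^{-p}\kappa\Sigma .
\]

For $\kappa\asymp2^{-n(D+1)}$, we obtain $\dgp\gtrsim2^{-n}$ and $\deur\lesssim2^{-n(D+2)}$. For the other three bounds, take $\kappa\asymp2^{-nD}$ and $\delta:=(\kappa^2\Sigma)^{1/p}$. The sum $\Sigma$ is of order $1$, $n$ and $2^{n(D-p)}$ in the three cases. In each of them, $(\kappa\Sigma)^{1/p}$ has the order of the stated bound as $n\to\infty$.
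\end{proof}

A lower bound on the mass of all balls gives better exponents than a covering bound alone. Trees coded by excursions, as in \cite{Ald93} and \cite[Sec.~4]{Loh13}, are an example.

\begin{example}[Trees coded by H\"older excursions]
Let $h\colon I\to\R_+$ satisfy $h(0)=0$ and $|h(s)-h(t)|\le c|s-t|^\alpha$, where $0<\alpha\le1$. The coded tree $\T_h$ is the quotient of $(I,\lambda)$ by the semi-metric
\[
d_h(s,t):=h(s)+h(t)-2\min_{[s\wedge t,\,s\vee t]}h .
\]
Since $d_h(s,t)\le2c|s-t|^\alpha$, we have $\rho_\kappa\le2c\kappa^\alpha$ everywhere. By Corollary~\ref{cor:explicit}, every mm-space $\X'$ satisfies
\[
\dgp(\T_h,\X')\le(2c+1)\,\deur(\T_h,\X')^{\frac{\alpha}{1+\alpha}},\qquad
\dtr p(\T_h,\X')\le(2c+1)\,\ddis p(\T_h,\X')^{\frac{\alpha p}{1+\alpha p}},
\]
the latter provided that $\ddis p(\T_h,\X')<1$. For the Brownian continuum random tree, these estimates hold almost surely for every $\alpha<\frac12$, with a random constant $c$.
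\end{example}

\end{document}
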